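# A short proof of shattering in the pure spherical $p$-spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Alaoui, Montanari and Sellke proved that the Gibbs measure of the pure spherical $p$-spin model shatters into well-separated caps when $p$ is large and $C<\beta<\beta_c(p)$. We derive their theorem from one elementary estimate on the partition function of a fixed cap. The proof covers the whole range up to the explicit critical value $\beta_c(p)$, without the Parisi formula or any other result on spin glasses. It gives $C=4$ and improves the ratio of separation to diameter from order $\sqrt\beta$ to order $e^{\beta^2/2}$.

## 1. The theorem

Let $S$ be the unit sphere of $\mathbb R^N$, with uniform probability measure $\sigma$. Write $B(x,\rho)=\{y\in S:|y-x|\le\rho\}$ for a cap. Let $p\ge3$, let $G\in(\mathbb R^N)^{\otimes p}$ have independent standard Gaussian entries, and set
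$$H(x)=\sqrt N\,\langle G,x^{\otimes p}\rangle,\qquad \mu(dx)\propto e^{\beta H(x)}\sigma(dx).$$
Thus $\mathbb E H(x)H(y)=N(x\cdot y)^p$. This is the model of [1], with lengths divided by $\sqrt N$. As in [1], define
$$\beta_c(p)^2=\inf_{0<q<1}\frac{-\log(1-q)-q}{q^p},\qquad \beta_d(p)^2=\frac{(p-1)^{p-1}}{p(p-2)^{p-2}}. \tag{1}$$

A finite family of sets $\mathcal C_i\subset S$ is a *shattering decomposition* of $\mu$ with parameters $(c,\Delta_1,\Delta_2,\Delta_2)$ if:

- **S1.** $\mu(\mathcal C_i)\le e^{-cN}$ for all $i$.
- **S2.** $\operatorname{diam}\mathcal C_i\le\Delta_1$ for all $i$.
- **S3.** $\mu(\mathcal C_i)\ge(1-e^{-cN})\,\mu\{y:\operatorname{dist}(y,\mathcal C_i)\le\Delta_2\}$ for all $i$.
- **S4.** $\operatorname{dist}(\mathcal C_i,\mathcal C_j)\ge\Delta_2$ for all $i\ne j$.
- **S5.** $\mu(\bigcup_i\mathcal C_i)\ge1-e^{-cN}$.

**Theorem.** *Let $4\le\beta<\beta_c(p)$, and put*
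$$\Delta_1=\frac{24}{\beta\sqrt p},\qquad \Delta_2=\frac{e^{\beta^2/2}}{30\,\beta\sqrt p}.$$
*There is $c=c(\beta,p)>0$ such that, for all large $N$, with probability at least $1-e^{-cN}$, the measure $\mu$ has a shattering decomposition into spherical caps with parameters $(c,\Delta_1,\Delta_2,\Delta_2)$. If $p$ is even, the family can be chosen invariant under $x\mapsto-x$.*

This contains the main theorem of [1], Theorem 2.1 there. Indeed, expanding the logarithm in (1) gives $\beta_c^2\ge\sum_{k=2}^p1/k>\log p-1$, while $\beta_d^2<(1+\frac1{p-2})^{p-2}<e$. So $(4,\beta_c)$ is a nonempty subinterval of $(\beta_d,\beta_c)$ for $p\ge e^{17}$. Moreover,
$$\Delta_2/\Delta_1=e^{\beta^2/2}/720\ge\beta\ge\sqrt\beta .$$
The scales in [1, Remark 2.2] also follow, since $\Delta_1\le12/\sqrt{\beta p}$ and $\Delta_2\ge24/\sqrt p$.

### Previous work

Ben Arous and Jagannath [2] proved a weaker form of shattering near $\beta_c$, in which the clusters cover a fraction $e^{-o(N)}$ of the mass.

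El Alaoui, Montanari and Sellke [1] proved S1–S5 for large $p$ and $C<\beta<\beta_c$, with $C$ unspecified and $\Delta_2/\Delta_1$ of order $\sqrt\beta$. They use the spherical Parisi formula [3, 4] twice. It first gives
$$\frac1N\,\mathbb E\log\int e^{\beta H}d\sigma\to\frac{\beta^2}2\qquad(\beta<\beta_c). \tag{2}$$
It then gives the Franz–Parisi potential, the free energy at a fixed overlap with a Gibbs sample. They differentiate this potential by an envelope theorem, and bound the derivative using Parisi measures and ground-state estimates for a mixed model.

The simplest later approach we know is El Alaoui's [5], which improves the Ising result of Gamarnik, Jagannath and Kızıldağ [6]. It finds an energy gap around a typical sample by the Sudakov–Fernique inequality. It also applies on the sphere, above a threshold tending to about $2.216$, which is better than our constant $4$. In that approach (2) is an input: it serves as the definition of $\beta_c$. Reaching the value (1) therefore still requires the Parisi formula, or the truncated second moment argument of Huang and Sellke [7]. The masses of the clusters require a further estimate.

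Auffinger, El Alaoui and Sellke [8] showed, for more general models, that a discontinuous transition implies a shattered phase immediately below $\beta_c$.

### What is new

Apart from the better scales, the contribution is that **one estimate, Lemma 2, replaces all of these inputs**. It gives the gap around a typical sample, the smallness of the clusters, and the lower bound in (2). Three observations make this possible.

1. The gap needs neither the value of the Franz–Parisi potential nor a bound on the maximum of $H$. At distance of order $1/(\beta\sqrt p)$ from the sample, the replica-symmetric upper bound is within an absolute constant of Jensen's lower bound. Further out, it drops by more than that constant.
2. On a cap $\{x_1\ge q\}$ with $q\ge1/2$, this upper bound follows from the tangent-line inequality for $u^p$, whether $p$ is even or odd. No auxiliary mixed model or positivity principle is needed.
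3. The upper bound is negative throughout $\beta<\beta_c$. A change of measure then gives (2), with no second moment computation.

Several ideas are borrowed. Planting as a route to shattering is due to Achlioptas and Coja-Oghlan [9] and is used in [1]. Our final packing step follows [1, Section 4]. The function $f$ below is the replica-symmetric bound of [1, Proposition 3.9], which is derived there from the Parisi formula and used for S1. The interpolation is Guerra's [10]. It was used at a fixed overlap with a planted point in [11] and [7].

We use three textbook facts without proof: Gaussian integration by parts, Gaussian concentration (3), and the density (4).

## 2. Notation and calculus

Fix $p$ and $4\le\beta<\beta_c(p)$. An event holds *with overwhelming probability* (w.o.p.) if it has probability at least $1-e^{-cN}$ for some $c>0$ and all large $N$. Constants may depend on every parameter except $N$.

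Define
$$M(dx)=e^{\beta H(x)-N\beta^2/2}\sigma(dx),\qquad Z=M(S).$$
Then $\mu=M/Z$ and $\mathbb EM=\sigma$. For a fixed set $A$ with $\sigma(A)>0$, the map $G\mapsto\log M(A)$ is $\beta\sqrt N$-Lipschitz. Gaussian concentration gives
$$\mathbb P\big(|\log M(A)-\mathbb E\log M(A)|>\varepsilon N\big)\le2e^{-\varepsilon^2N/(2\beta^2)}. \tag{3}$$

Under $\sigma$, the coordinates $(a,b)$ of $x$ along two orthonormal vectors have density
$$\frac{N-2}{2\pi}(1-a^2-b^2)^{(N-4)/2} \tag{4}$$
on the unit disc. In particular, for fixed $q\in(0,1)$ the cap $K_q=\{x\in S:x_1\ge q\}$ satisfies $\sigma(K_q)=(1-q^2)^{N/2}e^{o(N)}$.

Put $\lambda=\beta^2p$ and
$$f(q)=\tfrac12\big(\beta^2q^p+q+\log(1-q)\big),\qquad L=\tfrac12(\beta^2-1-\log\lambda),$$
$$r=\frac6{\sqrt\lambda},\qquad R=\frac{e^{\beta^2/2}}{15\sqrt\lambda}.$$
Thus $\Delta_1=4r$ and $\Delta_2=R/2$.

**Lemma 1.**

- (a) $\gamma:=-\sup_{[1/2,1)}f>0$.
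- (b) $10r\le R\le1$ *and* $\beta^2\le2^{p-4}$.
- (c) $f(q)\le L-\frac12$ *whenever* $r^2\le2(1-q)\le R^2$.

*Proof.* (a) By (1), $f<0$ on $(0,1)$. Also $f$ is continuous and tends to $-\infty$ at $1$.

(b) We have $R/r\ge e^8/90>10$. Bernoulli's inequality gives $L\le f(1-1/\lambda)<0$, so $e^{\beta^2}<e\lambda$. Hence $R^2<e/225<1$. Also $p>e^{\beta^2-1}/\beta^2>\beta^2\ge16$, so $\beta^2<p\le2^{p-4}$.

(c) Put $s=\lambda(1-q)\in[18,e^{\beta^2}/450]$ and $\ell=3+\log s$. Since $450>e^6$, we have $\beta^2\ge\ell+3$. We also have $\ell(\ell+3)\le3s$. This holds at $s=18$ because $\log18<3$, and for $s\ge18$ the left side has derivative $(9+2\log s)/s<3$. Therefore
$$\frac1{\beta^2}+\frac1s\le\frac1{\ell+3}+\frac3{\ell(\ell+3)}=\frac1\ell .$$
As $q^p\le e^{-s/\beta^2}\le(1+s/\beta^2)^{-1}$, we get $\beta^2(1-q^p)\ge(\beta^{-2}+s^{-1})^{-1}\ge\ell$. Hence
$$2(f(q)-L)=1+q+\log s-\beta^2(1-q^p)\le2+\log s-\ell=-1.\qquad\square$$

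## 3. The mass of a fixed cap

**Lemma 2.** *Fix $q\in[1/2,1)$ and $\varepsilon>0$. Then w.o.p.*
$$\tfrac12\log(1-q^2)-\tfrac12\beta^2-\varepsilon\ \le\ \frac1N\log M(K_q)\ \le\ f(q)-\beta^2q^p+\varepsilon .$$

*Proof.* By (3), it suffices to prove both bounds for the expectation, with $o(1)$ in place of $\varepsilon$. Since $H$ is centred, Jensen's inequality for the uniform measure on $K_q$ gives
$$\mathbb E\log M(K_q)\ge\log\sigma(K_q)-N\beta^2/2 .$$
This is the lower bound.

For the upper bound we compare $H$ with a linear field. Let $h=\beta\sqrt{pq^{p-1}}$ and $\psi(u)=\beta^2u^p-h^2u$. On $[0,1]$ the function $\psi$ is convex and $\psi'(q)=0$. On $[-q,0]$ we have $\psi(u)=\beta^2u(u^{p-1}-pq^{p-1})\ge0>\psi(q)$. So $\psi\ge\psi(q)$ on $[-q,1]$. Any $x,y\in K_q$ satisfy $x\cdot y\ge2q^2-1$, which is at least $-q$ because $q\ge1/2$. Thus
$$\psi(x\cdot y)\ge\psi(q)\qquad\text{for all }x,y\in K_q. \tag{5}$$

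Let $g$ be a standard Gaussian vector in $\mathbb R^N$, independent of $G$. For $t\in[0,1]$ set
$$X_t(x)=\sqrt t\,\beta H(x)+\sqrt{1-t}\,h\sqrt N\,g\cdot x,\qquad \varphi(t)=\mathbb E\log\int_{K_q}e^{X_t}d\sigma .$$
Let $\langle\cdot\rangle_t$ denote the average over independent $x,y\in K_q$ with law proportional to $e^{X_t}\sigma$. For $0<t<1$ we have $\mathbb E[\partial_tX_t(x)\,X_t(y)]=\frac N2\psi(x\cdot y)$. Gaussian integration by parts and (5) give
$$\varphi'(t)=\mathbb E\langle\partial_tX_t(x)\rangle_t=\frac N2\,\mathbb E\langle\psi(1)-\psi(x\cdot y)\rangle_t\le\frac N2\big[\beta^2(1-q^p)-h^2(1-q)\big]. \tag{6}$$

It remains to bound $\varphi(0)$. Let $g'=(0,g_2,\dots,g_N)$, $a=x_1$ and $b=x\cdot g'/|g'|$. Then $g\cdot x\le|g_1|+|g'|b$. For $a\ge q$, the inequality $\log z\le z-1$ at $z=(1-a^2-b^2)/(1-q)$ gives
$$\log(1-a^2-b^2)\le\log(1-q)+q-\frac{b^2}{1-q}.$$
Use (4), and bound the integral over the disc by $\pi$ times the supremum of the integrand:
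$$\log\int_{K_q}e^{X_0}d\sigma\le\log N+h\sqrt N|g_1|+\frac{N-4}2\big[q+\log(1-q)\big]+\sup_{b\in\mathbb R}\Big\{h\sqrt N|g'|b-\frac{(N-4)b^2}{2(1-q)}\Big\}.$$
The supremum equals $h^2(1-q)N|g'|^2/(2(N-4))$, and $\mathbb E|g'|^2=N-1$. Hence
$$\varphi(0)\le\frac N2\big[q+\log(1-q)+h^2(1-q)\big]+o(N).$$
Add the integral of (6) over $[0,1]$. The terms containing $h$ cancel, leaving
$$\mathbb E\log M(K_q)=\varphi(1)-\frac{N\beta^2}2\le\frac N2\big[q+\log(1-q)-\beta^2q^p\big]+o(N).$$
This is the upper bound. $\square$

## 4. The view from a typical point

Call $x\in S$ *good* for a finite measure $\nu$ on $S$ if
$$\nu(B(x,r))\ge e^{(L-0.1)N}, \tag{G1}$$
$$\nu(B(x,R)\setminus B(x,r))\le e^{(L-0.4)N}, \tag{G2}$$
$$\nu(B(x,1))\le e^{-\gamma N/2}. \tag{G3}$$

Let $\mathbf n=(1,0,\dots,0)$, and define the *planted measure*
$$M^*(dx)=e^{N\beta^2x_1^p}M(dx).$$
Suppose that $\Phi(x,\nu)$ is bounded, measurable, and unchanged when $x$ and $\nu$ are rotated together. Then
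$$\mathbb E\int\Phi(x,M)\,M(dx)=\mathbb E\,\Phi(\mathbf n,M^*). \tag{7}$$
Indeed, for fixed $x$, the weight $e^{\beta H(x)-N\beta^2/2}$ is the density of the law of $G+\beta\sqrt N x^{\otimes p}$ with respect to that of $G$. This shift multiplies $M(dy)$ by $e^{N\beta^2(x\cdot y)^p}$. Fubini's theorem and the rotation invariance of the law of $H$ give (7).

**Lemma 3.** *W.o.p., $\mathbf n$ is good for $M^*$.*

*Proof.* Note that $|x-\mathbf n|^2=2(1-x_1)$ on $S$.

For (G1), take $q=\sqrt{1-1/\lambda}$. Then $2(1-q)\le2/\lambda\le r^2$, so $K_q\subset B(\mathbf n,r)$. Bernoulli's inequality gives $\beta^2q^p\ge\beta^2-\frac12$. By the lower bound in Lemma 2, w.o.p.
$$\frac1N\log M^*(K_q)\ge\beta^2q^p-\tfrac12\log\lambda-\tfrac12\beta^2-0.1\ge L-0.1 .$$

For the other two conditions, fix $1/2\le a<b\le1$ and $\varepsilon>0$. Choose a partition $a=q_0<\dots<q_k=b$, independent of $N$, with $\beta^2(q_{j+1}^p-q_j^p)\le\varepsilon$ for all $j<k$. By the upper bound in Lemma 2, w.o.p.
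$$M^*\{a\le x_1\le b\}\le\sum_{j<k}e^{N\beta^2q_{j+1}^p}M(K_{q_j})\le k\exp\Big(N\sup_{[a,b)}f+2\varepsilon N\Big).$$
Take $\varepsilon$ small. With $[a,b]=[1-R^2/2,\,1-r^2/2]$, Lemma 1(b,c) gives (G2). With $[a,b]=[1/2,1]$, Lemma 1(a) gives (G3). $\square$

To pass from $M$ to $\mu$, we need a lower bound on $Z$. It comes from (G3).

**Lemma 4.** *For every $\varepsilon>0$, w.o.p. $Z\ge e^{-\varepsilon N}$.*

*Proof.* We first bound $M^*(S)$. Since $K_{1/2}=B(\mathbf n,1)$, Lemma 3 gives $M^*(K_{1/2})\le1/2$ w.o.p. The same holds for the opposite cap $-K_{1/2}$, because the law of $M$ is invariant under $x\mapsto-x$ and $(-x_1)^p\le x_1^p$ on $K_{1/2}$.

On the remaining band $T=\{|x_1|\le1/2\}$, Lemma 1(b) gives $\beta^2x_1^p\le x_1^2/4$. Hence
$$\mathbb EM^*(T)\le\int e^{Nx_1^2/4}\,\sigma(dx)\le\mathbb Ee^{g_1^2/4}=\sqrt2 .$$
The second inequality is Jensen's: a standard Gaussian vector is $g=|g|x$, with $x\sim\sigma$ independent of $|g|$, and $\mathbb E|g|^2=N$. By Markov's inequality, $\mathbb P(M^*(T)>3)\le\sqrt2/3<1/2$. So $\mathbb P(M^*(S)\le4)\ge1/2$ for large $N$.

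Apply (7) with $\Phi(x,\nu)=\mathbf 1\{\nu(S)\le4\}$:
$$\tfrac12\le\mathbb E\big[Z\,\mathbf 1\{Z\le4\}\big]\le\tfrac14+4\,\mathbb P(Z\ge\tfrac14).$$
Thus $\mathbb P(Z\ge1/4)\ge1/16$. By (3), this forces $\mathbb E\log Z\ge-o(N)$. A second use of (3) completes the proof. $\square$

## 5. Proof of the theorem

**Good points carry almost all the mass.** Let $\mathcal G$ be the closed set of points that are good for $M$. By (7) and Lemma 3, there is $\delta\in(0,\gamma/4]$ such that, for large $N$,
$$\mathbb EM(S\setminus\mathcal G)=\mathbb P(\mathbf n\text{ is not good for }M^*)\le e^{-3\delta N}.$$
By Markov's inequality and Lemma 4, w.o.p.
$$M(S\setminus\mathcal G)\le e^{-2\delta N}\qquad\text{and}\qquad Z\ge e^{-\delta N}. \tag{8}$$
The rest of the proof is deterministic, on the event (8). Recall that $10r\le R\le1$.

**No two good points are at a distance in $(2r,R-r]$.** For such points $x,y$ we would have $B(y,r)\subset B(x,R)\setminus B(x,r)$. Then (G1) at $y$ would contradict (G2) at $x$.

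**The caps.** Choose good points one at a time, each at distance more than $2r$ from all earlier ones, for as long as possible. By compactness the process stops, at a finite set $\mathcal X$. Take as clusters the caps
$$\mathcal C_x=B(x,2r),\qquad x\in\mathcal X .$$
They cover $\mathcal G$, since the process has stopped.

If $p$ is even, then $H$ is even and $\mathcal G=-\mathcal G$. In that case choose the points in pairs $\pm x$. This is possible because the set of earlier points is symmetric and $|x-(-x)|=2>2r$. The resulting family is symmetric.

**S1.** We have $\mathcal C_x\subset B(x,1)$. By (G3) and (8), $\mu(\mathcal C_x)\le e^{-\gamma N/2+\delta N}\le e^{-\delta N}$.

**S2.** $\operatorname{diam}\mathcal C_x\le4r=\Delta_1$.

**S3.** The $\Delta_2$-neighbourhood $U$ of $\mathcal C_x$ lies in $B(x,2r+R/2)\subset B(x,R)$. By (G1) and (G2),
$$\mu(U\setminus\mathcal C_x)\le e^{-0.3N}\mu(B(x,r))\le e^{-0.3N}\mu(U).$$

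**S4.** Distinct centres are good and more than $2r$ apart, so they are more than $R-r$ apart. Their caps are therefore at distance at least $R-5r\ge R/2=\Delta_2$.

**S5.** The caps cover $\mathcal G$, and $\mu(S\setminus\mathcal G)\le e^{-\delta N}$ by (8).

Finally, choose $0<c\le\min(\delta,0.3)$ so small that (8) has probability at least $1-e^{-cN}$ for all large $N$. $\blacksquare$
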